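# A short proof of the Cox–Voinov law for traveling waves in partial wetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnann and Wisse determined the asymptotics, at the contact line and at infinity, of traveling waves of the thin-film equation with slip and a nonzero microscopic contact angle $k$. They showed that the constant in the Cox–Voinov law is a $C^1$ function of $k$. We give a short, self-contained proof of their theorem, including the existence results and far-field estimates on which it rests. It uses no invariant manifolds and no matching or transversality argument. It also shows that the dependence on $k$ is real-analytic.

## 1. The theorem

Let $0<n<3$ and put $a=3-n$. After rescaling, an advancing traveling wave of
$$h_t+\big((h^3+\lambda^{3-n}h^n)h_{yyy}\big)_y=0$$
has a profile $H$ with $(H^2+H^{n-1})H_{yyy}=-\frac13$. Suppose the profile has slope $k>0$ at the contact line and vanishing curvature at infinity. Then the squared slope $\psi=H_y^2$, as a function of the height $H$, solves
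$$\psi''+\tfrac23\,(H^2+H^{n-1})^{-1}\psi^{-1/2}=0\quad(H>0),\qquad \psi(0)=k^2,\qquad \psi'(\infty)=0. \tag{1}$$
It is to be compared with the Cox–Voinov profile $\psi_{\rm CV}$, defined for large $H$ by the no-slip problem
$$H^2\psi''=-\tfrac23\,\psi^{-1/2},\qquad \psi^{3/2}=\ln H-\tfrac13\ln\ln H+o(1)\quad(H\to\infty). \tag{2}$$
Call $n$ *resonant* if $a=1/m$ for an integer $m\ge1$.

**Theorem.** *For each $k>0$, problem (1) has a unique positive solution $\psi_k\in C[0,\infty)\cap C^2(0,\infty)$. Problem (2) has a positive solution $\psi_{\rm CV}$, and any two agree for large $H$. Moreover:*

**(a)** *There is $B(k)>0$ such that, for large $H$,*
$$\psi_k(H)=\psi_{\rm CV}\big(B(k)H\big)\,\big(1+R(H,k)\big),\qquad R(H,k)=O\!\left(\frac{H^{-a}}{\ln H}\right)\quad(H\to\infty).$$
*The function $B$ is real-analytic in $k>0$, and $R$ is real-analytic in $(H,k)$.*

**(b)** *For small $H>0$,*
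$$\psi_k(H)=\begin{cases}k^2\big(1+v(H,H^a;k)\big)&\text{if $n$ is not resonant},\\[2pt] k^2\big(1+v(H,H^a,H\ln H;k)\big)&\text{if $n$ is resonant}.\end{cases}$$
*Here $v$ is real-analytic, jointly in all its arguments, on a neighborhood of $\{0\}\times(0,\infty)$, and $v(0;k)=0$.*

### Previous results

Parts (a) and (b) are the main theorem of Gnann and Wisse [GW, Theorem 2.1], with weaker regularity in $k$. There, $B$ and $R$ are $C^1$ in $k$, and $v$ is smooth in $k$. Theirs is the only proof I know of. It has four components.

1. Existence and uniqueness for (1) are adapted from Chiricotto and Giacomelli [CG]. Existence uses truncated problems, Schauder's theorem and a compactness argument.
2. A family of solutions near $H=0$ is obtained from the analytic unstable manifold of a three-dimensional system. This involves coefficient recursions and separate fixed-point problems for resonant and non-resonant $n$. It builds on Ben Belgacem, Gnann and Kuehn [BGK].
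3. The profile $\psi_{\rm CV}$, a $C^1$ family of solutions near $H=\infty$, and the remainder estimate are imported from Giacomelli, Gnann and Otto [GGO, Proposition 3.1, proved in §§4–5].
4. The two families are shown to intersect transversally, which gives the $C^1$ dependence on $k$.

Durastanti and Giacomelli [DG] recently treated a related model with repulsive potentials. They also use truncation and Schauder's theorem, and rely on [GGO] for the far field.

### What is new

The main contribution is the proof, which has three steps.

* We solve (1) by a single Picard iteration on the whole half-line, with $k^2$ in a complex sector (§2). The global solution is then analytic in $k$ from the start, so nothing has to be matched.
* We obtain $\ln B$ as a locally uniform limit of holomorphic functions. One integral inequality gives both the bound on $R$ and the uniqueness of $\psi_{\rm CV}$ (§3).
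* We regard $\psi_k$ as the solution of a Dirichlet problem on a short interval $[0,h]$, and solve that problem in an algebra of series (§4). Resonance affects only one basis element.

The analyticity in $k$ is also new, as far as I know. It confirms the expectation in [GW, §2.5] that $B$ and $R$ are smooth in $k$.

Several ingredients are borrowed. Uniqueness by convexity appears in [GGO, GW], and the integral operator of §2 appears in [DG]. For real solutions, the expansion in Lemma 3 and the variables used to derive it are those of [GGO, §4]. Absolutely summable series, and the resonant values of $n$, appear in [BGK, GW]. Extending convergence from a perturbative region by Vitali's theorem is a classical device going back to Stieltjes.

### Tools and notation

No result of the papers above is used. Beyond basic analysis, we need three textbook facts.

* **Vitali's theorem** [T, §5.21]. If a locally bounded sequence of holomorphic functions on a connected open set converges on a nonempty open subset, then it converges locally uniformly on the whole set.
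* **The analytic implicit function theorem** [D, §15]. Let $F(\varphi,p)$ be an analytic map between real Banach spaces, with $F=0$ and $\partial_\varphi F$ invertible at $(\varphi_0,p_0)$. Then $F=0$ has an analytic solution $\varphi(p)$ near $p_0$ with $\varphi(p_0)=\varphi_0$.
* Solutions of an analytic ODE are jointly analytic in the independent variable and the initial data.

We treat (1) and (2) together through the equation
$$H^2\psi''=-\tfrac23\,\theta(H)\,\psi^{-1/2}, \tag{E}$$
where $\theta$ is one of the two functions
$$\theta_{\rm slip}=\frac{H^a}{1+H^a},\qquad \theta_{\rm ref}=\min(1,H^a).$$
The first gives the equation in (1). The second gives the equation in (2) for $H\ge1$. Both satisfy
$$0<\theta\le\min(1,H^a),\qquad 1-\theta\le H^{-a},\qquad \theta\ge\tfrac12\ \text{ for }H\ge1.$$

## 2. The global solution

**Lemma 1 (uniqueness).** *Let $\psi,\chi$ be positive solutions of (E) on $(0,L)$, continuous up to each finite endpoint, with $\psi(0)=\chi(0)$. Suppose that $L<\infty$ and $\psi(L)=\chi(L)$, or that $L=\infty$ and $\psi'(\infty)=\chi'(\infty)=0$. Then $\psi=\chi$.*

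*Proof.* Suppose $(H_1,H_2)$ is a maximal interval on which $\delta=\psi-\chi$ is positive. Then $\delta(H_1)=0$, and $\delta$ is convex on this interval by (E). Either $H_2<\infty$ and $\delta(H_2)=0$, or $H_2=\infty$ and $\delta'(\infty)=0$. In both cases convexity gives $\delta\le0$ on the interval, a contradiction. So $\psi\le\chi$, and by symmetry $\psi=\chi$. ∎

Let
$$\Sigma=\{z\in\mathbb C:\ |z|<2\operatorname{Re}z\}$$
be the open sector $|\arg z|<\pi/3$. It is a convex cone, and $z\mapsto z^{-1/2}$ maps it into itself. All powers are principal.

**Lemma 2 (existence).** *For each $\kappa\in\Sigma$ there is a continuous function $\Psi(\cdot,\kappa):[0,\infty)\to\Sigma$ that solves (E) for $H>0$, with $\Psi(0,\kappa)=\kappa$ and $\Psi'(\infty,\kappa)=0$. It is positive when $\kappa>0$. For each $H>0$, both $\Psi(H,\kappa)$ and $\Psi'(H,\kappa)$ are holomorphic in $\kappa$.*

*Proof.* Define
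$$Kf(H)=\frac23\int_0^\infty\min(H,t)\,\frac{\theta(t)}{t^2}\,f(t)\,dt .$$
If $f$ is bounded and measurable, then $Kf$ is continuous on $[0,\infty)$ and $Kf(0)=0$. If $f$ is also continuous, then
$$(Kf)'(H)=\frac23\int_H^\infty\frac{\theta(t)}{t^2}f(t)\,dt,\qquad H^2(Kf)''=-\tfrac23\theta f. \tag{3}$$
We therefore solve $\Psi=\kappa+K[\Psi^{-1/2}]$. The weight $\omega(H)=\max(1,\sqrt H)$ satisfies
$$K\omega(H)\le\int_0^1t^{a-1}\,dt+\int_0^\infty\min(H,t)\,t^{-3/2}\,dt=\frac1a+4\sqrt H\le C\omega(H),$$
with $C=4+1/a$.

Set $\Psi_0=\kappa$ and $\Psi_{i+1}=\kappa+K[\Psi_i^{-1/2}]$. The kernel of $K$ is nonnegative. So, by induction, $\Psi_i$ is continuous, holomorphic in $\kappa$, and satisfies
$$\Psi_i\in\kappa+\overline\Sigma\subset\Sigma,\qquad |\Psi_i^{-1/2}|\le(\operatorname{Re}\kappa)^{-1/2},\qquad|\Psi_i-\kappa|\le C(\operatorname{Re}\kappa)^{-1/2}\omega. \tag{4}$$
On the half-plane $\operatorname{Re}z\ge\operatorname{Re}\kappa$, the function $z^{-1/2}$ has Lipschitz constant $\frac12(\operatorname{Re}\kappa)^{-3/2}$. Hence
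$$\sup_H\frac{|\Psi_{i+1}-\Psi_i|}{\omega}\le\frac C2(\operatorname{Re}\kappa)^{-3/2}\,\sup_H\frac{|\Psi_i-\Psi_{i-1}|}{\omega},$$
and the iteration converges when $\operatorname{Re}\kappa$ is large.

For fixed $H$, the functions $\Psi_i(H,\cdot)$ are locally bounded on $\Sigma$ by (4). By Vitali's theorem they converge on all of $\Sigma$ to a holomorphic function $\Psi(H,\cdot)$. The limit also satisfies (4), and dominated convergence gives $\Psi=\kappa+K[\Psi^{-1/2}]$.

Thus $\Psi$ is continuous in $H$ and $\Psi(0,\kappa)=\kappa$. Formula (3) gives (E), the condition at infinity, and the holomorphy of $\Psi'$. For $\kappa>0$ all the iterates are real and at least $\kappa$. ∎

Taking $\theta=\theta_{\rm slip}$, Lemmas 1 and 2 show that $\psi_k=\Psi(\cdot,k^2)$ is the unique positive solution of (1). Its Cauchy data at $H=1$ are analytic in $k$. Hence $\psi_k(H)$ is real-analytic in $(H,k)\in(0,\infty)^2$.

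## 3. The far field

In this section we regard functions of $H$ as functions of $s=\ln H$, and a dot denotes $d/ds$. Then $w'=e^{-s}\dot w$ and $H^2w''=\ddot w-\dot w$. One integration shows that
$$\ddot w-\dot w=-F,\quad e^{-s}\dot w\to0\qquad\Longrightarrow\qquad \dot w(s)=A[F](s):=\int_s^\infty e^{s-t}F(t)\,dt. \tag{5}$$
The operator $A$ is an average over $[s,\infty)$. It therefore fixes constants and preserves bounds on $|F|$ by nonincreasing functions. Also $A[1/s]=1/s+O(s^{-2})$, because $0\le 1/s-1/t\le(t-s)/s^2$ for $t\ge s$.

**Lemma 3 (expansion).** *Let $s_0\ge1$, and let $\psi$ be a $\Sigma$-valued solution of (E) for $s\ge s_0$ with $\psi'(\infty)=0$. Then there is $\beta\in\mathbb C$ such that*
$$\psi^{3/2}=s-\tfrac13\ln s+\beta+O\!\left(\frac{\ln s}{s}\right)\qquad(s\to\infty). \tag{6}$$
*The error bound is uniform over solutions whose values at $s_0$ lie in a fixed compact subset of $\Sigma$.*

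*Proof.* All constants below have the stated uniformity, and $c>0$ may change from one occurrence to the next. Put $U=\psi^{3/2}$. By (5),
$$\dot\psi=\tfrac23A[\theta\psi^{-1/2}]. \tag{7}$$
The integrand has positive real part, so $\operatorname{Re}\psi$ increases. Then (7) gives $|\dot\psi|\le\frac23(\operatorname{Re}\psi)^{-1/2}$, and so
$$|\dot U|=\tfrac32|\psi|^{1/2}|\dot\psi|\le\sqrt2 .$$
Thus $|U|=O(s)$, and $\operatorname{Re}(\psi^{-1/2})\ge\frac12|U|^{-1/3}\ge cs^{-1/3}$. Inserting this in (7) gives $\operatorname{Re}\dot\psi\ge cs^{-1/3}$. Hence $\operatorname{Re}\psi\ge cs^{2/3}$ and $|U|\ge cs$.

In terms of $U$, equation (E) reads $\ddot U-\dot U=-\theta+\dot U^2/(3U)$. Since $\dot U$ is bounded, (5) gives
$$\dot U=A\Big[\theta-\frac{\dot U^2}{3U}\Big],\qquad\text{where }\theta=1+O(e^{-as}). \tag{8}$$
The bounds just proved give $\dot U=1+O(1/s)$, and hence $U=s+O(\ln s)$. Inserting these two estimates into (8) gives
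$$\dot U=1-\frac1{3s}+O\!\left(\frac{\ln s}{s^2}\right).$$
Integration yields (6). ∎

**Lemma 4 (comparison).** *For large $s$, let $\psi>0$ solve (E) and let $\chi>0$ solve the differential equation in (2). Suppose that $\psi^{3/2}$ and $\chi^{3/2}$ both equal $s-\frac13\ln s+\beta+o(1)$, with the same $\beta$. Put $g=\frac23(1-\theta)\psi^{-1/2}\ge0$. Then, for large $s$,*
$$|\psi(s)-\chi(s)|\le\frac2s\int_s^\infty t\,g(t)\,dt .$$

*Proof.* As functions of $H$, both $\psi$ and $\chi$ are concave, positive and $o(H)$. So $\psi'(\infty)=\chi'(\infty)=0$, and Lemma 3 applies to both. By (6) and the mean value theorem,
$$\delta:=\psi-\chi=O(s^{-4/3}\ln s).$$
In particular, $M(s)=\sup_{t\ge s}t|\delta(t)|$ is finite.

Subtracting the two equations gives
$$\ddot\delta-\dot\delta=g+q\delta,\qquad q=\frac{2}{3\sqrt{\psi\chi}\,(\sqrt\psi+\sqrt\chi)}\sim\frac1{3s}.$$
Apply (5), and integrate once more using $\delta(\infty)=0$:
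$$\delta(s)=\int_s^\infty(1-e^{s-t})\,(g+q\delta)(t)\,dt. \tag{9}$$
Take $s$ so large that $q(t)\le1/(2t)$ for all $t\ge s$. For $\tau\ge s$, (9) gives
$$\tau|\delta(\tau)|\le\tau\int_\tau^\infty\Big(g(t)+\frac{M(s)}{2t^2}\Big)dt\le\int_s^\infty t\,g(t)\,dt+\frac{M(s)}2 .$$
Taking the supremum over $\tau$ yields $M(s)\le2\int_s^\infty t\,g(t)\,dt$. ∎

**Existence and uniqueness of $\psi_{\rm CV}$.** Let $\psi_{\rm ref}$ be the solution given by Lemma 2 for $\theta=\theta_{\rm ref}$ and $\kappa=1$. Let $\beta_0\in\mathbb R$ be its constant in (6). The differential equation in (2) is invariant under dilations of $H$. Therefore
$$\psi_{\rm CV}(H)=\psi_{\rm ref}(e^{-\beta_0}H),\qquad H>e^{\beta_0},$$
solves (2). It is real-analytic, being a positive solution of an analytic ODE. Any two solutions of (2) agree for large $H$, by Lemma 4 with $\theta=\theta_{\rm ref}$, for which $g=0$.

**Proof of (a).** Take $\theta=\theta_{\rm slip}$ and apply Lemma 3 to $\Psi(\cdot,\kappa)$ with $s_0=1$. The limit
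$$\beta(\kappa)=\lim_{H\to\infty}\Big(\Psi(H,\kappa)^{3/2}-\ln H+\tfrac13\ln\ln H\Big)$$
is locally uniform in $\kappa\in\Sigma$. So $\beta$ is holomorphic, and it is real for $\kappa>0$. Hence
$$B(k)=e^{\beta(k^2)}$$
is positive and real-analytic. The function $R=\psi_k(H)/\psi_{\rm CV}(B(k)H)-1$ is then real-analytic on the set $\{B(k)H>e^{\beta_0}\}$.

The functions $\psi=\psi_k$ and $\chi=\psi_{\rm CV}(B(k)\,\cdot)$ satisfy the hypotheses of Lemma 4, with $g=O(s^{-1/3}e^{-as})$. Therefore $\psi-\chi=O(s^{-1/3}e^{-as})$. Dividing by $\chi\sim s^{2/3}$ gives $R=O(s^{-1}e^{-as})$, as claimed. ∎

*Remark.* This rate is exact. We now have $g+q\delta\sim\frac23s^{-1/3}e^{-as}$, so (9) gives
$$R\sim\frac{2}{3a(a+1)}\,\frac{H^{-a}}{\ln H}.$$

## 4. The contact line

Let $\Lambda=\mathbb N_0+a\mathbb N_0$, and define
$$I=\begin{cases}\Lambda\times\{0\}&\text{if $n$ is not resonant},\\ \{(\lambda,j)\in\Lambda\times\mathbb N_0:\ j\le\lambda\}&\text{if $n$ is resonant}.\end{cases}$$
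The set $I$ is closed under addition. Since $\Lambda$ has finitely many points in each bounded interval, we can fix $\varepsilon\in(0,1)$ with
$$\min(\nu,|\nu-1|)\ge\varepsilon(1+\nu)\qquad\text{for all }\nu\in\Lambda\setminus\{0,1\}. \tag{10}$$

For $(\lambda,j)\in I$ put
$$e_{\lambda,j}(x)=x^\lambda(\varepsilon\ln x)^j=x^{\lambda-j}(\varepsilon x\ln x)^j .$$
These functions are continuous on $[0,1]$ and bounded by $1$ in modulus. They vanish at $0$ when $\lambda>0$, and they multiply by adding indices.

Let $\mathcal A$ be the space of formal series $f=\sum_I f_{\lambda,j}e_{\lambda,j}$ with real coefficients and
$$\|f\|=\sum_I|f_{\lambda,j}|<\infty .$$
It is a Banach algebra containing $1$, $x$ and $x^a$. Each $f\in\mathcal A$ defines a continuous function on $[0,1]$ with $|f(x)|\le\|f\|$, and evaluation respects products.

**Lemma 5 (Green's operator).** *There is a bounded linear map $G:\mathcal A\to\mathcal A$ such that*
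$$x^2(Gf)''=x^af\quad\text{on }(0,1),\qquad Gf(0)=Gf(1)=0 .$$

*Proof.* Write $D=x\,\frac d{dx}$, so that $x^2\frac{d^2}{dx^2}=D(D-1)$. For $\nu\in\Lambda$, let $V_\nu\subset\mathcal A$ be the finite-dimensional span of the $e_{\nu,j}$. Since
$$De_{\nu,j}=\nu e_{\nu,j}+\varepsilon j\,e_{\nu,j-1},$$
$D$ maps $V_\nu$ into itself, and $\|D-\nu\|\le\varepsilon\nu$ there. If $\nu\notin\{0,1\}$, then (10) gives
$$\|Du\|\ge\varepsilon\|u\|,\qquad\|(D-1)u\|\ge\varepsilon\|u\|\qquad(u\in V_\nu).$$
For such $\nu$, the operator $D(D-1)$ therefore has an inverse on $V_\nu$ of norm at most $\varepsilon^{-2}$.

Now let $f=e_{\lambda,j}$, so that $x^af=e_{\nu,j}$ with $\nu=\lambda+a>0$. We claim that $x^2u''=x^af$ has a solution $u\in V_\nu$ with $\|u\|\le\varepsilon^{-2}$.

* If $\nu\ne1$, this was just shown.
* If $\nu=1$, then $\lambda<1$, so $j=0$ and $\lambda\in a\mathbb N_0$. Hence $n$ is resonant and $x^af=x$. Take $u=x\ln x=\varepsilon^{-1}e_{1,1}$.

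Set $Ge_{\lambda,j}=u-u(1)x$. This element has norm at most $2\varepsilon^{-2}$, so $G$ extends to a bounded operator on $\mathcal A$. The asserted identities hold for finite sums. They pass to the limit because the functions converge uniformly on $[0,1]$ and their second derivatives converge locally uniformly on $(0,1)$. ∎

**Proof of (b).** *Step 1: a rescaling of $\psi_k$ lies in $\mathcal A$.* Fix $k_0>0$. For real parameters $(k,d,\eta)$ near $(k_0,0,0)$, consider the equation
$$\varphi-k^2-d\cdot x+\tfrac23\,\eta\,G\big[(1+\eta x^a)^{-1}\varphi^{-1/2}\big]=0,\qquad\varphi\in\mathcal A. \tag{11}$$
The two factors in the bracket are defined by the geometric series and by the binomial series about $k_0^2$. The left side is thus analytic for $|\eta|<1$ and $\|\varphi-k_0^2\|<k_0^2$.

At $(\varphi,k,d,\eta)=(k_0^2,k_0,0,0)$ the left side vanishes, and its derivative in $\varphi$ is the identity. The implicit function theorem gives a solution $\varphi=\Phi(k,d,\eta)$ that is analytic on an open neighborhood $N$ of $(k_0,0,0)$ and satisfies $\|\varphi-k_0^2\|<k_0^2$. As a function on $[0,1]$ it is positive, and by Lemma 5,
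$$x^2\varphi''=-\frac23\,\frac{\eta x^a}{1+\eta x^a}\,\varphi^{-1/2},\qquad\varphi(0)=k^2,\qquad\varphi(1)=k^2+d .$$

Since $\psi_{k_0}$ is continuous at $0$, we can fix $h>0$ so small that $(k_0,\psi_{k_0}(h)-k_0^2,h^a)\in N$. By Lemma 2,
$$\varphi_k:=\Phi\big(k,\ \psi_k(h)-k^2,\ h^a\big)\in\mathcal A$$
is defined and analytic for $k$ near $k_0$. The functions $\varphi_k(H/h)$ and $\psi_k(H)$ both solve (E) with $\theta=\theta_{\rm slip}$, and they agree at $H=0$ and at $H=h$. By Lemma 1,
$$\psi_k(H)=\varphi_k(H/h)\qquad(0\le H\le h). \tag{12}$$

*Step 2: reading off $v$.* Put $r=h/(1+|\ln h|)$. Expand
$$e_{\lambda,j}(H/h)=h^{-\lambda}\varepsilon^jH^\lambda(\ln H-\ln h)^j$$
in powers of $\ln H$. Since $j\le\lambda$, the absolute values of the coefficients sum to at most $r^{-\lambda}$. So for $H\le 1/e$ with $H|\ln H|\le r$, identity (12) becomes
$$\psi_k(H)=\sum_{(\lambda,j)\in I}c_{\lambda,j}(k)\,H^\lambda(\ln H)^j,\qquad\sum_I|c_{\lambda,j}(k)|\,r^\lambda\le\|\varphi_k\|. \tag{13}$$
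The coefficients depend linearly on $\varphi_k$, and $c_{0,0}(k)=k^2$.

The functions $H^\lambda(\ln H)^j$ have pairwise different orders as $H\to0$, and the terms with $\lambda\ge\nu$ sum to $O((H|\ln H|)^\nu)$. Hence the coefficients $c_{\lambda,j}(k)$ are determined by $\psi_k$. They do not depend on $k_0$ or $h$, and are defined for all $k>0$.

For $(\lambda,j)\in I$ we have $\lambda-j\in\Lambda$. Choose once and for all $p,l\in\mathbb N_0$, depending on $(\lambda,j)$, with $\lambda-j=p+al$. Define
$$v(\zeta,\varrho,\sigma;k)=k^{-2}\sum_{(\lambda,j)\in I,\ \lambda>0}c_{\lambda,j}(k)\,\zeta^p\varrho^l\sigma^j .$$
Then $v(0;k)=0$, and (13) says that
$$\psi_k(H)=k^2\big(1+v(H,H^a,H\ln H;k)\big).$$
If $n$ is not resonant, then $j=0$ throughout and $\sigma$ does not occur.

Finally, $|\zeta^p\varrho^l\sigma^j|\le r^\lambda$ whenever $|\zeta|,|\sigma|\le r$ and $|\varrho|\le r^a$. Expand $\varphi_k$ as a norm-convergent power series in $k-k_0$, and apply the coefficient bound in (13) to each of its Taylor coefficients. This shows that $k^2v$ is an absolutely convergent power series in $(\zeta,\varrho,\sigma,k-k_0)$ near the origin. Since $k_0>0$ was arbitrary, this proves (b) and completes the proof of the theorem. ∎
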